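# The Optimal TeV Cutoff of the Higgs Field from an Arbitrary Two-Derivative Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiplicative Lagrangian can separate the Higgs vev $v$ from the Fermi scale $v_F=246$ GeV, and power counting in one such model gives a TeV cutoff. We show that the TeV cutoff is a general property, and we find its best possible value. The cutoff is defined by tree-level unitarity of two-body scattering on a constant background. For any number of scalars on a complete field space, either an electroweak-symmetric point lies within a distance $\pi v_F/2$ of the vacuum, or the cutoff falls to $\sqrt{8\pi}\,v_F=1.23$ TeV or less within that distance. Neither analyticity nor custodial symmetry is assumed. For one doublet with the standard $hWW$ coupling, as in any sum of multiplicative Lagrangians, $v\ge1.76\,v_F$ forces the cutoff down to $0.83$ TeV or less between the vacuum and the origin. Both cutoff values are optimal. The second is approached by ghost-free, stable sums of multiplicative Lagrangians with a Planckian cutoff in the symmetric phase and Standard Model vertices to any prescribed order. The original model, in contrast, predicts $\kappa_{2V}=-3$ at large vev and is excluded by Higgs pair searches.

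## I. Introduction

The Standard Model (SM) is widely regarded as an effective theory. Its Higgs mass receives corrections proportional to the squared cutoff, so naturalness favours a cutoff near the TeV scale [1]. One may then ask which property of a Higgs sector forces its cutoff to be so low, even when the Lagrangian contains a much higher scale.

Supanyo, Tanasittikosol and Yoo-Kong [2] gave an example. They added a multiplicative Lagrangian to the standard one in a U(1) Higgs model. The vev $v$ then becomes independent of the Fermi scale $v_F$, and power counting of the $h^6$ operator gives

$$
\Lambda_{\rm UV}\simeq\frac{24\pi}{\sqrt{37}}\frac{v_F^2}{M_h}\simeq6\ \text{TeV}\qquad(v\gg v_F). \tag{1}
$$

The framework has since been applied to neutrino and charged-fermion masses [3,4]. Equation (1), however, is an estimate from one operator in one model.

More general arguments use unitarity. Tree unitarity at all energies selects spontaneously broken gauge theories [5], and without a Higgs boson it fails at $\sqrt{8\pi}\,v_F$ [6]. In geometric language, growing amplitudes measure the curvature of field space, and the SM doublet is tied to the existence of a symmetric point [7,8]. If the Lagrangian has a singularity near the vacuum, multi-Higgs production violates unitarity around $4\pi v_F$ [9,10]. That scale depends logarithmically on the strength of the singularity and diverges as the strength goes to zero [11].

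Alonso and West [12] exhibited smooth field spaces that have no symmetric point and imitate the SM to any finite order. They gave a semiclassical argument that these also have a low cutoff. We know of no earlier bound of this kind that is independent of the couplings, valid for any scalar content, and optimal.

We derive such bounds for the background-dependent cutoff, a notion used in Higgs inflation [13]. The main results are

$$
\min\Lambda\le
\begin{cases}
1.23\ \text{TeV}, & \text{any scalars, no symmetric point within }\pi v_F/2,\\
0.83\ \text{TeV}, & \text{one doublet, standard }hWW\text{ coupling, }v\ge1.76\,v_F.
\end{cases} \tag{2}
$$

The minimum runs over the backgrounds specified below.

Section II defines the cutoff and applies it to the model of Ref. [2]. Section III derives the first bound. Section IV derives the second and constructs multiplicative Lagrangians that approach it. Section V discusses extensions and limitations.

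## II. The multiplicative Lagrangian and the local cutoff

Let $\phi$ be the Higgs doublet, with $\rho^2=2\phi^\dagger\phi$ and $X=D_\mu\phi^\dagger D^\mu\phi$. Take $V=-\mu^2\rho^2/2+\lambda\rho^4/4$, whose minimum is at $v^2=\mu^2/\lambda$. A general combination of the standard Lagrangian and the multiplicative Lagrangians of Ref. [2] is

$$
\mathcal L=\alpha_0(X-V)+\sum_j\alpha_j\left(\epsilon_j\Lambda_j^4+X\right)e^{-V/(\epsilon_j\Lambda_j^4)}
=KX-W(V),\qquad K=\frac{dW}{dV}, \tag{3}
$$

with $\epsilon_j=\pm1$. The Higgs mass is $M_h^2=2\mu^2$ for every $W$, because $K(v)$ cancels between the kinetic and mass terms.

Equation (3) is a special case of

$$
\mathcal L=\tfrac12G_{IJ}(\varphi)D_\mu\varphi^ID^\mu\varphi^J-U(\varphi). \tag{4}
$$

Here $G$ is a smooth positive metric on a manifold without boundary, and $SU(2)_L\times U(1)_Y$ acts by isometries. Singular points are not counted as points of the manifold.

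Consider scattering on a constant background $x$. Away from the vacuum the background is held by a source, which affects only the non-derivative terms. In an orthonormal frame, the tree amplitude of the scalars, including the Goldstone bosons, is [7,8,10]

$$
\mathcal A_{ij\to kl}=s\,R_{ikjl}+t\,R_{ijkl}+O(s^0). \tag{5}
$$

Our convention is that $R(Y,Z,Y,Z)>0$ on a sphere. As in the Higgsless bound [6], we keep the part that grows with energy.

The $s$-wave states are symmetric tensors $S$ with norm $|S|^2=S_{ij}S_{ij}$. The second term of Eq. (5) vanishes on them, so the partial-wave matrix is

$$
a_0=\frac1{64\pi}\int_{-1}^1\mathcal A\,d\cos\theta=\frac{s}{32\pi}\mathcal R,\qquad(\mathcal RS)_{kl}=R_{ikjl}S_{ij}. \tag{6}
$$

We require every eigenvalue to obey $|a_0|\le1/2$. This defines the local cutoff

$$
\Lambda(x)=\sqrt{16\pi/\|\mathcal R(x)\|}, \tag{7}
$$

where $\|\mathcal R\|$ is the largest absolute eigenvalue. It does not depend on the choice of field coordinates.

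For a kinetic term $K(\rho)X$, the metric is $dh^2+F^2d\Omega_3^2$, with $dh=\sqrt K\,d\rho$ and $F=\rho\sqrt K$. The $W$ mass fixes $v_F=v\sqrt{K(v)}$. With a prime for $d/dh$, the two sectional curvatures are

$$
k_h=-\frac{F''}F,\qquad k_\pi=\frac{1-F'^2}{F^2}. \tag{8}
$$

On traceless $\pi\pi$ states $\mathcal R=-k_\pi$, and on $h\pi$ states $\mathcal R=-k_h$. On the two singlets $\sum_a\pi_a\pi_a/\sqrt3$ and $hh$,

$$
\mathcal R=\begin{pmatrix}2k_\pi&\sqrt3\,k_h\\ \sqrt3\,k_h&0\end{pmatrix}.
$$

The singlet block has the largest absolute eigenvalue, so

$$
\|\mathcal R\|=|k_\pi|+\sqrt{k_\pi^2+3k_h^2}. \tag{9}
$$

The $hWW$ and $hhWW$ couplings in SM units are $\kappa_V=F'$ and $\kappa_{2V}=F'^2+FF''$, evaluated at the vacuum. For Eq. (3) we have $F'=1+\tfrac12\rho\,(dV/d\rho)\,d\ln K/dV$. Hence

$$
\kappa_V=1,\qquad\kappa_{2V}=1+\frac{v^2M_h^2}2\left.\frac{d\ln K}{dV}\right|_{\rho=v}. \tag{10}
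$$

We can now examine the doublet version of Ref. [2], which has $\alpha_0=1$ and $\alpha_1=\epsilon_1=-1$. With $\xi=v_F^2/v^2$,

$$
K=1-(1-\xi)^{2\rho^2/v^2-\rho^4/v^4},\qquad
\kappa_{2V}=1+\frac{4(1-\xi)\ln(1-\xi)}\xi=-3+4\sum_{n\ge1}\frac{\xi^n}{n(n+1)}. \tag{11}
$$

The stabilized variant in Ref. [2] has the same $K$.

ATLAS and CMS find $0.73<\kappa_{2V}<1.3$ at 95% confidence level when $\kappa_V$ and the Yukawa and trilinear couplings are standard [14], as they are in this model [2]. Equation (11) gives $\kappa_{2V}=0.68$ at $v=1.01\,v_F$ and decreases to $-3$ at large $v$. Thus every $v\ge1.01\,v_F$ is excluded.

At large $v$ the vacuum has $k_\pi=0$ and $k_h=4/v_F^2$, so Eq. (7) gives $0.66$ TeV there. Near the origin $K\propto\rho^2$, so $F'\to2$ and $k_\pi\simeq-3/F^2$. The cutoff therefore tends to zero in the symmetric phase, where it was meant to be Planckian. In addition, $K<0$ for $\rho>\sqrt2\,v$.

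The TeV cutoff itself does not depend on these features, as we show next.

## III. The general model: TeV cutoff with any number of scalars

Consider any Lagrangian (4). Let $t_a$ be the Killing fields of $SU(2)_L$, with $[t_a,t_b]=\epsilon_{abc}t_c$. Define

$$
m_{ab}=\langle t_a,t_b\rangle,\qquad\sigma=\operatorname{tr}m,\qquad\psi=\frac\sigma2,\qquad F^2=\frac43\sigma. \tag{12}
$$

The $SU(2)_L$ gauge-boson mass matrix is $g^2m_{ab}$, and for one doublet $F$ agrees with Sec. II. The function $F$ is gauge invariant and vanishes exactly at the points fixed by $SU(2)_L$.

The vacuum $x_0$ preserves electromagnetism, and we set $v_F=F(x_0)$. This equals $246\ \text{GeV}\times[(2+1/\varrho)/3]^{1/2}$, where $\varrho\simeq1$ is the electroweak rho parameter.

The idea is to bound $|\nabla F|$ from below, using the single scattering state $S=\sum_at_a\otimes t_a$. We need three standard facts about Killing fields [15]:

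- The tensor $\nabla t$ is antisymmetric, so $\nabla(\tfrac12|t|^2)=-\nabla_tt$.
- For any vector $Y$, $\operatorname{Hess}(\tfrac12|t|^2)(Y,Y)=|\nabla_Yt|^2-R(Y,t,Y,t)$.
- For Killing fields $A,B,C$, the Koszul formula reads $2\langle\nabla_AB,C\rangle=\langle[A,B],C\rangle+\langle[A,C],B\rangle+\langle[B,C],A\rangle$.

The first fact gives $\nabla\psi=-\sum_a\nabla_{t_a}t_a$. Since $t_b\psi=0$,

$$
\sum_b\operatorname{Hess}\psi(t_b,t_b)=-\sum_b\langle\nabla_{t_b}t_b,\nabla\psi\rangle=|\nabla\psi|^2.
$$

Evaluating the left side with the second fact, we obtain

$$
\langle S,\mathcal RS\rangle=\sum_{a,b}R(t_a,t_b,t_a,t_b)=\sum_{a,b}|\nabla_{t_a}t_b|^2-|\nabla\psi|^2. \tag{13}
$$

Fix a point with $F>0$. A constant rotation of the generators makes $m=\operatorname{diag}(m_1,m_2,m_3)$ at that point, and then $|S|^2=\sum_am_a^2$. At most one $m_a$ vanishes, because the commutator of two fields that vanish at a point also vanishes there. Hence $\sigma-m_a>0$ for every $a$.

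The terms with $a=b$ in Eq. (13) obey

$$
\sum_a|\nabla_{t_a}t_a|^2\ge\tfrac13|\nabla\psi|^2. \tag{14}
$$

For the other terms, the Koszul formula and the antisymmetry of $\nabla t_2$ give

$$
\sigma-2m_2=\langle\nabla_{t_1}t_2,t_3\rangle-\langle\nabla_{t_3}t_2,t_1\rangle.
$$

By the Cauchy–Schwarz inequality,

$$
|\nabla_{t_1}t_2|^2+|\nabla_{t_3}t_2|^2\ge\frac{(\sigma-2m_2)^2}{\sigma-m_2}=\sigma-3m_2+\frac{m_2^2}{\sigma-m_2}.
$$

We add the two cyclic permutations. The terms $\sigma-3m_a$ cancel, leaving

$$
\sum_{a\ne b}|\nabla_{t_a}t_b|^2\ge\sum_a\frac{m_a^2}{\sigma-m_a}
\ge\frac{|S|^2}3\sum_a\frac1{\sigma-m_a}\ge\frac3{2\sigma}|S|^2. \tag{15}
$$

The second step is Chebyshev's sum inequality, since $m_a^2$ and $1/(\sigma-m_a)$ are ordered alike. The third is the arithmetic–harmonic mean inequality with $\sum_a(\sigma-m_a)=2\sigma$.

Now use $\langle S,\mathcal RS\rangle\le\|\mathcal R\|\,|S|^2$. Equations (13)–(15) give

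$$
\tfrac23|\nabla\psi|^2\ge\left(\frac3{2\sigma}-\|\mathcal R\|\right)|S|^2.
$$

If the bracket is positive, we insert $|S|^2\ge\sigma^2/3$ and $\sigma=2\psi=3F^2/4$. This yields

$$
\boxed{\ |\nabla F|^2\ge1-\frac{8\pi F^2}{\Lambda(x)^2}\ } \tag{16}
$$

If the bracket is not positive, the right side of Eq. (16) is not positive either. So Eq. (16) holds wherever $F>0$.

Equation (16) says that a high cutoff prevents the $W$ mass from levelling off in field space. To integrate it, take $E>\sqrt{8\pi}\,v_F$ and define

$$
f_E=\frac E{\sqrt{8\pi}},\qquad d(E)=f_E\arcsin\frac{v_F}{f_E}<\frac\pi2v_F. \tag{17}
$$

Suppose that the closed ball $B$ of radius $d(E)$ about $x_0$ is compact, so that it reaches no singularity or edge of field space. Suppose also that $\Lambda\ge E$ on $B$.

Follow the unit vector field $-\nabla F/|\nabla F|$ from $x_0$. Along this curve $F\le v_F<f_E$, so Eq. (16) keeps $\nabla F$ nonzero while $F>0$. After a length $\ell\le d(E)$, the curve is still in $B$ and

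$$
f_E\arcsin(F/f_E)\le d(E)-\ell.
$$

By compactness the curve can be continued until $F$ vanishes, which must happen at some $\ell\le d(E)$. The endpoint is fixed by $SU(2)_L$. The flow commutes with the gauge group, so the endpoint is also fixed by electromagnetism, and hence by all of $SU(2)_L\times U(1)_Y$.

**Result 1.** *Let $E>\sqrt{8\pi}\,v_F$. If the closed ball of radius $d(E)$ about the vacuum is compact and $\Lambda\ge E$ on it, then it contains a symmetric point. In particular, if the closed ball of radius $\pi v_F/2$ is compact and contains no symmetric point, then on that ball*

$$
\min\Lambda\le\sqrt{8\pi}\,v_F=1.23\ \text{TeV}. \tag{18}
$$

The constant cannot be lowered. The space $S^3\times\mathbb R^n$, with a sphere of radius $v_F$, has no symmetric point and has $\|\mathcal R\|=2/v_F^2$ everywhere. Thus the Higgsless bound survives the addition of any number of Higgs bosons, unless they supply a nearby symmetric point.

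Result 1 also bounds the single cutoff that one assigns to the broken phase. In naive dimensional analysis [16], a theory with cutoff $E$ and coupling strength $g_*\le4\pi$ describes field excursions of size $E/g_*$. The smallest such range, $E/4\pi$, is the root-mean-square fluctuation of a free massless field with Euclidean cutoff $E$. We therefore *define* $E$ to be admissible if the closed ball of radius $E/g_*$ about the vacuum is compact and $\Lambda\ge E$ on it.

Put $\theta_*=\min(\sqrt{8\pi}/g_*,\pi/2)$. If $E>\sqrt{8\pi}\,v_F/\sin\theta_*$, then $d(E)<f_E\theta_*\le E/g_*$. For an admissible $E$, Result 1 then produces a symmetric point. So in a theory with no regular symmetric point within $\pi v_F/2$, every admissible cutoff obeys

$$
E\le\frac{\sqrt{8\pi}\,v_F}{\sin\theta_*}=
\begin{cases}1.23\ \text{TeV},&g_*\le3.19,\\ 3.18\ \text{TeV},&g_*=4\pi.\end{cases} \tag{19}
$$

This covers both a missing symmetric point and one at which the metric is singular. The first value is attained by $S^3\times\mathbb R^n$.

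The second value is within 3% of optimal. To see this, take $F=v_F+h$ for $h\ge-(1-\eta)v_F$, and let $F$ level off smoothly at a positive value below that. Then $E=4\pi(1-\eta)v_F$ is admissible, and it tends to $3.09$ TeV as $\eta\to0$.

## IV. The doublet model: optimal cutoff with the multiplicative Lagrangian

We return to one doublet. Let $K(\rho)$ be any smooth positive function on $0<\rho\le v$ with $\kappa_V=1$. By Eq. (10), this includes every Lagrangian (3) that is ghost-free on this interval. Define

$$
\Lambda_{\rm UV}=\inf_{0<\rho\le v}\Lambda(\rho),\qquad H=\sqrt{K(0)/K(v)}. \tag{20}
$$

When the field is canonically normalized at the origin, $H=v/v_F$ is the hierarchy between the vev and the Fermi scale.

Wherever $F'\ne0$, we use the variables $z=F^2$ and $y=1-F'^2$, with a dot for $d/dz$. Equation (8) becomes $k_\pi=y/z$ and $k_h=\dot y$. By Eq. (9),

$$
\|\mathcal R\|\le1\quad\Longleftrightarrow\quad3\dot y^2+\frac{2|y|}z\le1, \tag{21}
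$$

and the same equivalence holds with strict inequalities.

The following curve $y=Y(z)$ saturates Eq. (21):

$$
z=\frac2{(1-q)^{3/2}(1+3q)^{1/2}},\qquad Y=\frac z2(1-3q^2),\qquad0\le q\le\frac1{\sqrt3}. \tag{22}
$$

Indeed, $d\ln z/dq=6q/[(1-q)(1+3q)]$, which gives

$$
\dot Y=\tfrac12(1-3q^2)-\tfrac12(1-q)(1+3q)=-q.
$$

Thus $Y$ is decreasing and concave. It runs from $Y=1$ at $z=2$, where $F'=0$, to $Y=0$ at $z=z_*$, where $F'=1$. The endpoint defines the scale

$$
z_*=\frac{3^{3/4}(1+\sqrt3)}{\sqrt2}\simeq4.404,\qquad
\Lambda_*=v_F\sqrt{\frac{16\pi}{z_*}}\simeq3.379\,v_F. \tag{23}
$$

Suppose that $\Lambda_{\rm UV}>\Lambda_*$. We show that $H$ must then be close to one. Choose units with $\Lambda_*^2=16\pi$. Then $v_F^2=z_*$, and $\|\mathcal R\|\le r$ for some $0<r<1$.

Let $(\rho_0,v]$ be the largest interval on which $F'>0$. At any point where $y=Y$, the strict form of Eq. (21) gives $|\dot y|<|\dot Y|$, so $\dot y-\dot Y>0$. The difference $y-Y$ can therefore cross zero only upwards. It vanishes at $z_*$ because $\kappa_V=1$. Consequently, on this interval,

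$$
y\le Y\qquad\text{for }2\le z\le z_*. \tag{24}
$$

Equation (9) also gives $|y|\le rz/2$. For $z\le1+1/r$ this implies $y\le(1+r)/2<1$. For larger $z$, Eq. (24) implies $y\le Y(1+1/r)<1$. Hence $F'$ has a positive lower bound, and $\rho_0=0$. Since $F'=d\ln F/d\ln\rho$, we also have $F\to0$ as $\rho\to0$. So $z$ covers all of $(0,z_*]$.

Next, combine Eq. (21) with $|\dot y|\le\tfrac32\dot y^2+\tfrac16$. We find $|\dot y|+|y|/z\le2/3$, and so $|d(zy)/dz|\le2z/3$. Integration from $z=0$ gives

$$
|y|\le z/3. \tag{25}
$$

Finally, $\sqrt K=F/\rho$ implies

$$
\ln H=\int_0^{z_*}\frac{dz}{2z}\left(\frac1{\sqrt{1-y}}-1\right). \tag{26}
$$

The integral converges by Eq. (25), so $K(0)$ exists and is positive. Inserting Eqs. (24) and (25) gives $0.77<H<1.76$, as computed in the Appendix. We state the contrapositive.

**Result 2.** *For one doublet with $\kappa_V=1$, suppose that $H\ge1.76$, or $H\le0.77$, or $K$ has no finite limit at the origin. Then*

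$$
\boxed{\ \Lambda_{\rm UV}\le\Lambda_*=0.83\ \text{TeV}\ } \tag{27}
$$

The bound is independent of $v$, of $M_h$, and of the number and size of the multiplicative terms. The model of Ref. [2] has $H=0$, so it is covered.

We now show that Eq. (27) is optimal, even with an arbitrarily high cutoff in the symmetric phase. We keep the same units and let $\ell$ be the distance from the vacuum towards the origin. For small $\delta>0$ and large $f\ge\sqrt3$, we build $F(\ell)$ from four pieces:

1. A flat piece, $dF/d\ell=-1$, runs from $F=\sqrt{z_*}+\delta$ to $F=\sqrt{z_*}$.
2. A narrowing piece, $dF/d\ell=-\sqrt{1-Y(F^2)}$, continues to $F=\sqrt2$.
3. Its mirror image, $dF/d\ell=+\sqrt{1-Y(F^2)}$, continues until $Y/z=1/f^2$.
4. A round sphere, $F=f\sin\theta$ with $d\theta=d\ell/f$, continues through its equator to the pole $\theta=\pi$.

Pieces 2 and 3 have finite length, since $z-2\simeq6q^2$ and $1-Y\simeq4q^3$ at small $q$. Both $F$ and $dF/d\ell$ are continuous at the three junctions. At the last junction this follows from $1-Y=1-F^2/f^2$. On the four pieces, $\|\mathcal R\|$ equals $0$, $1$, $1$ and $3/f^2$.

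We smooth each junction by convolution with a narrow positive kernel, and patch the result to the original profile where that is already smooth. As the width tends to zero, $F$ and $F'$ converge uniformly, and on the patching regions so does $F''$. Near a junction, the new $|F''|$ is at most the supremum of the old nearby values. Equation (9) is continuous and increases with $|F''|$, so the smooth profile has $\|\mathcal R\|\le1+o(1)$.

Define $\rho$ by $d\ln\rho=-d\ell/F$, and set $K=F^2/\rho^2$. On the sphere we can choose

$$
\rho=2f\cot(\theta/2),\qquad K=\left(1+\frac{\rho^2}{4f^2}\right)^{-2},\qquad\Lambda=f\sqrt{\frac{16\pi}3}. \tag{28}
$$

Thus $K(0)=1$, and $v=\rho(\ell=0)$ exceeds $2f$. On the flat piece $K$ is constant. Taking $f$ large makes the vev and the cutoff on $\rho\le2f$ as large as we wish. Fixing the mass unit by $F(\ell=0)=v_F$ changes all scales by a factor $1+O(\delta)$.

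It remains to bring this model to the form (3). Set $\mu^2=M_h^2/2$, $\lambda=\mu^2/v^2$ and $\zeta=e^{V/\Lambda_1^4}$, with any $\Lambda_1>0$. Let $\zeta_0$ be the vacuum value of $\zeta$.

We have $d\zeta/d(\rho^2)\ne0$ on $0\le\rho<v$, and $K$ is constant near $\rho=v$. Hence $K$ is a smooth function of $\zeta$ on $[\zeta_0,1]$. For $0<c<\min K$ and any positive integer $n$, we can therefore write

$$
K=c+\left[\sqrt{K(v)-c}+(\zeta-\zeta_0)^nQ(\zeta)\right]^2 \tag{29}
$$

with $Q$ smooth.

By the Weierstrass theorem, we replace $Q$ by a polynomial that approximates it together with its first two derivatives. The curvatures depend continuously on $K$ and its first two derivatives in $\rho^2$, including at the origin. They therefore change arbitrarily little on $[0,v]$.

Now $K=\sum_{j=0}^N\alpha_j\zeta^j$. This is Eq. (3) with $\epsilon_j=-1$ and $\Lambda_j^4=\Lambda_1^4/j$. A rescaling of $\phi$ restores $K(0)=1$ without changing the form (3), the mass $\mu$ or the geometry.

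Equation (29) gives $dW/dV=K\ge c$ for all field values. There is therefore no ghost, and $\rho=v$ is the global minimum of $W$.

With $h=0$ at the vacuum, $\zeta-\zeta_0=O(h^2)$. Hence $K=K(v)+O(h^{2n})$ and $W=\text{const}+K(v)V+O(h^{2n+2})$. The leading part, $K(v)(X-V)$, is the SM Higgs Lagrangian for the field $\sqrt{K(v)}\,\phi$.

**Result 3.** *Given any scale $\Lambda_H$, any $\eta>0$ and any $n$, there is a finite sum (3), with $K(0)=1$ and the observed $v_F$ and $M_h$, such that:*

- *$K>0$ everywhere, and the vacuum is the global minimum of the tree-level potential;*
- *$v>\Lambda_H$, and $\Lambda(\rho)\ge\Lambda_H$ for all $\rho\le\Lambda_H$;*
- *$\Lambda_{\rm UV}\ge(1-\eta)\Lambda_*$;*
- *every unitary-gauge vertex with fewer than $2n$ Higgs legs has its SM value.*

Take $\Lambda_H$ to be the Planck mass and $n\ge2$. Results 2 and 3 then give a Lagrangian with $\kappa_{2V}=1$ whose cutoff falls from the Planck scale at the origin to within a fraction $\eta$ of $0.83$ TeV on the way to the vacuum.

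## V. Discussions

Firstly, the condition $\kappa_V=1$ can be relaxed. For $0<\kappa_V<1$, we choose units that place the vacuum at the point $z_0$ with $Y(z_0)=1-\kappa_V^2$. The comparison argument is unchanged, and the integrals in the Appendix run over a shorter range. Result 2 then holds with $z_0$ in place of $z_*$. The bound is $0.85$ TeV at $\kappa_V=0.95$ and tends to the value (18) as $\kappa_V\to0$. For $\kappa_V>1$ we have $y(z_*)<Y(z_*)$, so Eq. (27) holds as it stands.

Secondly, the method applies to the U(1) setting of Ref. [2], where $\|\mathcal R\|=|k_h|$. Let $K$ be smooth in $\rho^2$ with $K(0)=1$ and $\kappa_V=1$. Suppose that $\Lambda_{\rm UV}>\sqrt{16\pi}\,v_F$, and use units with $v_F=1$. Then $|\dot y|\le r<1$ and $y(1)=0$, so $F'$ stays bounded away from zero down to the origin. Regularity gives $y(0)=0$, and therefore $y\le\min(z,1-z)$. Equation (26), with upper limit $1$, yields

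$$
H\le\frac{2\,e^{\sqrt2-1}}{1+\sqrt2}<1.26.
$$

Thus $v\ge1.26\,v_F$ implies $\Lambda_{\rm UV}\le\sqrt{16\pi}\,v_F=1.75$ TeV in the abelian theory.

Thirdly, Result 3 controls the cutoff only for $\rho\le v$. With a quartic $V$, Eq. (3) forces $K(\sqrt2\,v)=K(0)$, and the cutoff can be lower than $\Lambda_*$ beyond the vacuum. This is avoided if $V$ rises smoothly to a constant shortly after $\rho=v$, staying in the range where the profile has constant $K$. The polynomial approximation then leaves the whole region $\rho\ge v$ nearly flat. With such a $V$, the value $\Lambda_*$ is approached even when the infimum runs over all backgrounds.

Fourthly, the use of backgrounds is necessary. In Result 3, all tree amplitudes at the vacuum with fewer than $2n$ legs equal those of the SM, and $n$ is arbitrary. No fixed finite set of vacuum tree amplitudes can therefore give a universal bound. Alonso and West [12] made this observation for their smooth profiles, and they proposed probing displaced field values. Equation (19) proves a version of their expected bound, with explicit constants and for any scalar content.

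The cutoff (7) is a different quantity from the multi-particle vacuum cutoff of Refs. [9–11]. Our bounds need no singularity and contain no logarithm of a coupling. They do not cover a non-analytic potential on a flat field space, which those methods do. On the mathematical side, fixed points near small orbits are usually found by a centre-of-mass construction [17], which requires a convex ball. Equation (16) needs no such assumption.

Lastly, all our statements concern two-derivative Lagrangians at tree level and at leading order in $s$. The word "optimal" refers to the definition (7). The terms of order $s^0$ depend on the potential and the gauge couplings, and other channels may lose unitarity earlier. As in Ref. [2], $M_h$ is an input, and nothing here protects it from heavy particles in a UV completion.

## VI. Conclusions

The TeV cutoff found with the multiplicative Lagrangian follows from a general geometric constraint. For any scalar sector, a cutoff above $1.23$ TeV throughout a regular ball of radius $\pi v_F/2$ about the vacuum forces a symmetric point into that ball. For one doublet with the standard $hWW$ coupling, raising the vev above the Fermi scale by a factor of $1.76$ already lowers the cutoff to $0.83$ TeV or less between the vacuum and the origin. Neither cutoff value can be improved. Finite sums of multiplicative Lagrangians approach the second value while keeping a positive kinetic term, a stable vacuum, a Planckian cutoff in the symmetric phase and SM vertices to any chosen order.

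## Appendix

We bound the integral (26), using

$$
\int_0^z\frac{dz'}{2z'}\left(\frac1{\sqrt{1-az'}}-1\right)=\ln\frac2{1+\sqrt{1-az}}. \tag{A1}
$$

Since $y\ge-z/3$,

$$
H\ge\frac2{1+\sqrt{1+z_*/3}}>0.777.
$$

For the upper bound, split the integral at $z_1=3\sqrt3/2$, which corresponds to $q=1/3$. Below $z_1$ we use $y\le z/3$. By Eq. (A1), this part is at most $\ln[4/(1+\sqrt3)]<0.3813$.

Above $z_1$, the concave function $Y$ lies below its tangent at $z_1$, where $Y=\sqrt3/2$ and $\dot Y=-1/3$. Hence $1-y\ge z/3-b$, with $b=\sqrt3-1$. This part is at most

$$
\left[\frac1{\sqrt b}\arctan\sqrt{\frac z{3b}-1}-\frac12\ln z\right]_{z_1}^{z_*}<0.4471-0.2638=0.1833.
$$

Therefore $\ln H<0.5646$, and $H<1.76$.
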